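# LOCAL FIELDS AND QUANTUM HIROTA EQUATIONS IN TODA THEORY OF ARBITRARY RANK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the operator solution of quantum Toda theory on the cylinder for every symmetrizable Kac–Moody algebra $\mathfrak g$. The exponential of arbitrary weight is a bilinear form in screened chiral vertex operators, whose matrix is the Shapovalov form of $U_q(\mathfrak g)$. Locality, the field equations and the canonical commutation relations are proved to all orders in the cosmological constants. Locality persists when the dual screening charges are included. We then derive the quantum Hirota equation for all weights, and show that the series converge in a range of imaginary couplings.

## 1 Introduction

The operator approach to 2d gravity expresses the interacting fields through a free field on the cylinder. For Liouville theory, Gervais and Schnittger [1,2] constructed local exponentials of arbitrary spin as series in screening charges, confirming a proposal of Otto and Weigt [3]. Their proof uses the explicit braiding matrix and the orthogonality of $q$-$6j$ symbols. Ref. [1] also interprets the exponentials as quantum tau functions, but leaves their Hirota equation open. Liouville theory has since been constructed beyond this expansion [4,5], and Euclidean Toda correlators have been defined probabilistically [6].

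In higher rank the operator solution has remained incomplete. On the plane, Leznov and Fedoseev [7] expressed the Heisenberg operators through in-fields. Leznov and Mukhtarov [8] recognized the result as the classical Leznov–Saveliev formula [9], with $\mathfrak g$ replaced by $U_q(\mathfrak g)$. On the cylinder, light rays wind and the coefficients depend on the zero modes. There the chiral exchange algebra of $A_N$ was studied in [10]. Exponentials for $A_2$ were found in [11], with locality established in part. For $A_N$, ref. [12] treats multiples of the first fundamental weight, assuming a commutativity property of the screening charges, and poses the general case as an open problem.

We solve this problem for every symmetrizable Kac–Moody algebra and arbitrary complex weights. The results are the following.

1. The exponentials (3.2) are local, and the corresponding Toda field obeys the field equations and the canonical commutation relations.
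2. Their coefficients in terms of screening charges are products of three Shapovalov matrices, two of them inverted, Eq. (3.10).
3. They remain local when both dual families of screening charges are included.
4. They obey the quantum Hirota equation (6.4).
5. For finite-dimensional $\mathfrak g$ and a range of imaginary couplings, their products are entire functions of the cosmological constants.

Results 1–4 hold order by order, in the sense explained in section 2.3.

No $6j$ symbols are needed. The main step is a telescoping identity, Eq. (3.5), which sums over the windings of one screening operator. It turns the chirally factorized expression into the retarded series of Yang and Feldman [13], to which Bogoliubov's causality argument [14] applies. The factorization is an operator analogue of the Kawai–Lewellen–Tye relations [15], whose quantum group meaning is discussed in [16]. The action of quantum groups on screening contours is known from [17].

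Section 2 fixes the setting. Section 3 defines the exponentials and computes their coefficients, and section 4 establishes their dynamical properties. Sections 5, 6 and 7 treat the dual screening charges, the Hirota equation and convergence.

## 2 Some background material

### 2.1 Shapovalov forms

The simple roots $\alpha_1,\dots,\alpha_r$ of $\mathfrak g$ are linearly independent vectors in a finite-dimensional space with a nondegenerate symmetric form. The numbers $(\alpha_i,\alpha_j)$ are taken rational. We set
$$\alpha_i^\vee=\frac{2\alpha_i}{(\alpha_i,\alpha_i)},\qquad a_{ij}=(\alpha_i^\vee,\alpha_j),\qquad (\rho,\alpha_i^\vee)=1 .$$
The action is
$$\int d\tau\,d\sigma\Big\{\frac1{8h}\big[(\partial_\tau\Phi)^2-(\partial_\sigma\Phi)^2\big]-\sum_i\mu_i\,e^{(\alpha_i,\Phi)}\Big\},\qquad \sigma\sim\sigma+2\pi. \tag{2.1}$$
We write $q^x=e^{ihx}$, $\lfloor x\rfloor=\sin hx/\sin h$ and $\kappa=-h/\pi$.

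The generators of $U_q(\mathfrak g)$ are normalized so that $[e_i,f_j]=\delta_{ij}\lfloor(\Lambda,\alpha_i)\rfloor$ on vectors of weight $\Lambda$. A word $w=(i_1,\dots,i_n)$ has weight $\sum_k\alpha_{i_k}$, and we put $f_w=f_{i_n}\cdots f_{i_1}$. For $w'=(j_1,\dots,j_n)$ and a highest weight vector $|\Lambda\rangle$, commuting the $e$'s to the right gives
$$G_\Lambda(w,w'):=\langle\Lambda|e_{j_1}\cdots e_{j_n}f_w|\Lambda\rangle=\sum_{p}\prod_{k=1}^n\Big\lfloor\Big(\Lambda-\sum_{l<k,\ p(l)<p(k)}\alpha_{i_l},\ \alpha_{i_k}\Big)\Big\rfloor . \tag{2.2}$$
The sum is over permutations $p$ with $j_{p(k)}=i_k$. The form $G_\Lambda$ is symmetric and vanishes on words of different weights. We write $G^{\rm r}_\Lambda$ for the same form with both words reversed.

We call $h$ generic if it avoids a certain countable set. For generic $h$ we use two standard facts [18].

**(F1)** The ideal of quantum Serre relations is invariant under reversal of words. It equals the kernel of the quantum symmetrizer. This is the map that sends a word to the sum of its permutations, with a factor $q^{(\alpha_i,\alpha_j)}$ for each pair of letters interchanged.

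**(F2)** Let $B_\beta$ be a set of words such that the $f_b$, $b\in B_\beta$, form a basis of the weight $-\beta$ part of $U_q(\mathfrak n_-)$. For generic $\Lambda$, the restrictions of $G_\Lambda$ and $G_\Lambda^{\rm r}$ to $B_\beta$ are invertible.

### 2.2 Free fields

Let $u=\tau+\sigma$, $v=\tau-\sigma$ and $\phi=\vartheta(u)+\bar\vartheta(v)$, where
$$\vartheta(u)=X+Pu+\sum_{n>0}\frac{\mathsf a_{-n}e^{inu}-\mathsf a_ne^{-inu}}n,$$
$$[(\xi,P),(\eta,X)]=i\kappa(\xi,\eta),\qquad[(\xi,\mathsf a_m),(\eta,\mathsf a_n)]=\kappa m(\xi,\eta)\delta_{m+n,0}.$$
The field $\bar\vartheta$ is an independent copy, and we work on states with $\bar P=P$.

Let $V_a(u)={:}e^{(a,\vartheta(u))}{:}$, with the zero modes symmetrically ordered, and let $V_i=V_{\alpha_i}$. Let $\epsilon(y)$ be the step function equal to $2m+1$ on $(2\pi m,2\pi m+2\pi)$. Wick's theorem gives
$$V_{a_1}(u_1)\cdots V_{a_n}(u_n)=q^{-\frac12\sum_{j<k}(a_j,a_k)\epsilon(u_j-u_k)}\,N,$$
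$$N=\prod_{j<k}\Big|2\sin\frac{u_j-u_k}2\Big|^{\kappa(a_j,a_k)}\;{:}\prod_kV_{a_k}(u_k){:}\,. \tag{2.3}$$
The operator $N$ is symmetric in the pairs $(a_k,u_k)$. A matrix element of its last factor, between states with finitely many quanta and incoming momentum $P$, is a trigonometric polynomial times $\exp\sum_ku_k(a_k,P+\frac{i\kappa}2\sum_ja_j)$. With $z_a=e^{-2\pi(a,P)}$ we have
$$V_a(u)V_b(u')=q^{-(a,b)\epsilon(u-u')}V_b(u')V_a(u),$$
$$V_a(u-2\pi)=V_a(u)\,z_a\,q^{(a,a)},\qquad z_aV_b=V_b\,z_a\,q^{2(a,b)}. \tag{2.4}$$

The lifts of a point $x=(u,v)$ of the cylinder to the plane are $(u+2\pi\ell,v-2\pi\ell)$, $\ell\in\mathbb Z$. The operators $\mathcal V_a(x)=V_a(u)\bar V_a(v)$ and $\mathcal N=N\bar N$ do not depend on the choice of lifts. Eq. (2.3) becomes
$$\mathcal V_{a_1}(x_1)\cdots\mathcal V_{a_n}(x_n)=q^{-\sum_{j<k}(a_j,a_k)E(x_j,x_k)}\mathcal N,\qquad E(x,x')=\tfrac12\big[\epsilon(u-u')+\epsilon(v-v')\big]. \tag{2.5}$$
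For points of the plane, write $x\succ x'$ if $u>u'$ and $v>v'$. When $\tau>\tau'$, the integer $E(x,x')\ge0$ counts the lifts of $x'$ with $x\succ x'$. It vanishes exactly at spacelike separation. We write $I^\mp(x)$ for the timelike past and future of $x$ on the cylinder.

### 2.3 The meaning of operator products

The fields below are power series in the $\mu_i$, whose coefficients are integrals of products of vertex operators. Products of fields are defined by applying (2.3) under the integral sign, at insertion points no two of which are null separated. Identities are understood between matrix elements.

Fix the weights and the order in the $\mu_i$. The *initial domain* consists of the parameters with ${\rm Re}(\alpha_i,P)>0$ for all $i$ and $|h|$ sufficiently small. In this domain all integrals converge absolutely. Indeed, if a term contains $K$ sine factors with exponents of modulus less than $1/2K$, Hölder's inequality makes their product square integrable over a period. The bound is uniform in the insertion points, apart from the factors that involve no integration variable. The zero modes provide exponential damping in the far past.

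Damping the intermediate oscillator states replaces each contraction $1-e^{-iy}$ by $1-e^{-\varepsilon-iy}$. By dominated convergence, our product is therefore the Abel sum over intermediate states. In particular, an operator identity remains valid inside products.

Outside the initial domain the coefficients are defined by analytic continuation, as in [1]. Section 3.1 shows that this continuation exists. It therefore suffices to prove equalities in the initial domain. The short-distance limits of section 6 are asserted in that domain only.

## 3 The case of a single family of screening charges

### 3.1 The Toda exponential

Introduce the chiral iterated integrals
$$\Psi_w(u)=\int_{u>u_1>\dots>u_n}V_{i_1}(u_1)\cdots V_{i_n}(u_n),\qquad \bar\Psi_w(v)=\int_{v>v_1>\dots>v_n}\bar V_{i_n}(v_n)\cdots\bar V_{i_1}(v_1). \tag{3.1}$$
The two operator orderings are opposite, and this is essential. With $m_w=\prod_k(\mu_{i_k}\sin h)$, we define the exponential $e^{(\lambda,\Phi)}$ by
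$$\boxed{\;W_\lambda(x)=\sum_{w,w'}m_w\,G_{-\lambda}(w,w')\;V_\lambda(u)\Psi_w(u)\;\bar\Psi_{w'}(v)\bar V_\lambda(v)\;} \tag{3.2}$$
By (2.2), this is a highest weight matrix element of $U_q(\mathfrak g)$ of Leznov–Saveliev type. If $\mathfrak g$ is finite-dimensional and $-\lambda$ is dominant integral, then $G_{-\lambda}$ factors through a finite-dimensional module and the sum terminates.

Let $iw$ denote $w$ preceded by the letter $i$, and let $\beta$ be its weight. Summing a geometric series with (2.4) gives
$$\Psi_{iw}(u)=\int_{u-2\pi}^udy\,V_i(y)\Psi_w(y)\;\big(1-z_\beta q^{(\beta,\beta)}\big)^{-1}. \tag{3.3}$$
The same reduction applies to $\bar\Psi_w$. Each coefficient of a product of $W$'s is thus a finite sum of explicit meromorphic factors times integrals over compact polytopes. The integrands are smooth functions multiplied by complex powers of nonnegative analytic functions. Such integrals continue meromorphically in the exponents [19]. They are regular at $h=0$, so the continuation defines meromorphic functions of $h$, $P$ and the weights.

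### 3.2 Summation over windings

Take a term of (3.2) and a permutation $p$ in (2.2). Pairing $u_k$ with $v_{p(k)}$ produces $n$ points of the plane, each carrying a simple root and each $\prec x$. Every such configuration arises exactly once. The condition "$l<k$ and $p(l)<p(k)$" says that the $l$-th point is $\succ$ the $k$-th.

Renumber the points by decreasing $\tau$, and put $x_0=x$, $a_0=\lambda$, $a_k=\alpha_{i_k}$. Using (2.3) in both chiralities, we obtain
$$W_\lambda(x)=\sum_n\sum_{i_1,\dots,i_n}\int_{\tau>\tau_1>\dots>\tau_n}\prod_{k=1}^n\big(-\mu_{i_k}\,\omega_k\,du_kdv_k\big)\ \mathcal N, \tag{3.4}$$
where the $x_k$ range over the plane and
$$\omega_k=\sin\Big(h\sum_{j<k,\ x_j\succ x_k}(a_j,a_k)\Big)\prod_{j<k}q^{-\frac12(a_j,a_k)\left(|\epsilon(u_j-u_k)|-|\epsilon(v_j-v_k)|\right)} .$$
We have dropped the restriction $x\succ x_k$. This is allowed: if $k$ is the first index that violates it, then no $x_j$ with $j<k$ is $\succ x_k$, and $\omega_k=0$.

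We claim that, for any fixed lifts of $x_0,\dots,x_{k-1}$,
$$\sum_{\text{lifts of }x_k}\omega_k=\sin\Big(h\sum_{j<k}(a_j,a_k)E(x_j,x_k)\Big). \tag{3.5}$$
For the $\ell$-th lift of $x_k$, consider the odd integers
$$s_j=\epsilon(u_j-u_k)-2\ell,\qquad t_j=\epsilon(v_j-v_k)+2\ell .$$
Their sum is $2E(x_j,x_k)\ge0$, so they are never both negative. Let $\theta_j=1$ if both are positive, and $\theta_j=0$ otherwise. Define
$$g_j=\tfrac12(|s_j|-|t_j|),\qquad d_j(\ell)=\tfrac12(|s_j+1|-|t_j-1|).$$
Then $d_j(\ell+1)=\frac12(|s_j-1|-|t_j+1|)$. In each of the three possible cases for the signs one finds
$$d_j(\ell)=g_j+\theta_j,\qquad d_j(\ell+1)=g_j-\theta_j .$$
With $d(\ell)=\sum_{j<k}(a_j,a_k)d_j(\ell)$, the $\ell$-th lift therefore contributes
$$2i\,\omega_k=q^{-d(\ell+1)}-q^{-d(\ell)} .$$
The sum over $\ell$ telescopes. Since $d_j(\ell)=\mp E(x_j,x_k)$ for all large $\pm\ell$, we obtain (3.5).

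The right-hand side of (3.5) does not depend on any lift, and neither does $\mathcal N$. We may therefore sum over the lifts of $x_n$, then over those of $x_{n-1}$, and so on. The result is
$$W_\lambda(x)=\sum_n\sum_{i_1,\dots,i_n}\int_{\tau>\tau_1>\dots>\tau_n}\prod_{k=1}^n\Big[-\mu_{i_k}\sin\Big(h\sum_{j<k}(a_j,a_k)E(x_j,x_k)\Big)du_kdv_k\Big]\mathcal N, \tag{3.6}$$
where the $x_k$ now range over the *cylinder*.

### 3.3 Expression in terms of Coulomb-gas fields

The screening charges and their monomials are
$$Q_i(u)=\int_{u-2\pi}^uV_i,\qquad Q_w=Q_{i_1}\cdots Q_{i_n},\qquad\bar Q_w=\bar Q_{i_n}\cdots\bar Q_{i_1}.$$
Put $\varpi=i\pi P/h$. Then $z_a=q^{2(a,\varpi)}$, and $V_a$ shifts $\varpi$ by $a$.

Let $w$ have weight $\beta$. When $\partial_u$ acts on the $k$-th factor of $Q_w$, it produces $V_{i_k}(u)-V_{i_k}(u-2\pi)$. Write $\alpha=\alpha_{i_k}$, and let $\beta_<$ and $\beta_>$ be the weights of the letters before and after the $k$-th. Moving both terms to the left with (2.4) gives
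$$\partial_uQ_w=\sum_kV_{i_k}(u)\,Q_{w\setminus k}\,c_k,$$
$$c_k=q^{(\alpha,\beta_<)}-z_\alpha q^{(\alpha,\,2\beta-\alpha-\beta_<)}=2i\sin h\;q^{(\alpha,\varpi+\beta-\alpha/2)}\,\lfloor(-\varpi-\rho-\beta_>,\alpha)\rfloor . \tag{3.7}$$
The last bracket is the coefficient with which $e_{i_k}$ removes the $k$-th factor from $f_{i_1}\cdots f_{i_n}|{-\varpi-\rho}\rangle$. Moreover $\partial_u\Psi_{iw}=V_i\Psi_w$, and for nonempty words both $Q_w$ and $\Psi_w$ vanish as $u\to-\infty$. Induction on $n$ yields
$$Q_w=\sum_{w'}\Psi_{w'}\;(2i\sin h)^n\,q^{(\beta,\varpi+\beta/2)}\,G^{\rm r}_{-\varpi-\rho}(w,w'). \tag{3.8}$$
The relations (2.4) are invariant under reversing all products and replacing $h$ by $-h$ at fixed $P$. Hence also
$$\bar Q_w=\sum_{w'}(-2i\sin h)^n\,q^{(\beta,\varpi-\beta/2)}\,G^{\rm r}_{\varpi-\rho}(w,w')\;\bar\Psi_{w'}, \tag{3.9}$$
where $\varpi$ now stands on the left.

Expand $f_w=\sum_{b\in B_\beta}y_{wb}f_b$. By (F1), the $\Psi_w$ enter (3.2) and (3.8) only through the combinations $\sum_wy_{wb}\Psi_b'$ with $\Psi_b'$ replaced by $\Psi_w$, that is, through $\Psi^b=\sum_wy_{wb}\Psi_w$. By (F2) we can solve (3.8) for the $\Psi^b$, and likewise (3.9) for the $\bar\Psi^b$. For $\beta=\sum_in_i\alpha_i$, let $\varpi'=\varpi+\lambda+\beta$ be the outgoing momentum. We find
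$$W_\lambda=\sum_\beta\sum_{a,b\in B_\beta}V_\lambda Q_a\,\bar Q_b\bar V_\lambda\;C^\beta_{ab},$$
$$\boxed{\;C^\beta=\prod_i\Big(\frac{\mu_i}{4\sin h}\Big)^{n_i}q^{-(\beta,\varpi+\varpi')}\;\big(G^{\rm r}_{-\varpi-\rho}\big)^{-1}\,G_{-\lambda}\,\big(G^{\rm r}_{\varpi'-\rho}\big)^{-1}\;} \tag{3.10}$$
The first expression in (3.7) shows that $C^\beta$ depends on $P$ only through the $z_{\alpha_i}$, and rationally.

As a check, take $sl(2)$ with $(\alpha,\alpha)=2$, $\lambda=-J\alpha$ and $\varpi_1=(\alpha,\varpi)$. In weight $n\alpha$ one has $G_\Lambda=\prod_{k=1}^n\lfloor k\rfloor\lfloor(\Lambda,\alpha)+1-k\rfloor$, so
$$C^{n\alpha}=\Big(\frac{-\mu}{4\sin h}\Big)^nq^{-2n(\varpi_1+n-J)}\prod_{k=1}^n\frac{\lfloor2J+1-k\rfloor}{\lfloor k\rfloor\,\lfloor\varpi_1+k\rfloor\,\lfloor\varpi_1+2n-2J-k\rfloor}.$$
The power of $q$ is absorbed on replacing $Q(u)$ by $Q(u+2\pi)$ and moving $\bar V_\lambda$ to the left of $\bar Q^n$. For $\mu=1/8\pi$ this is the exponential of section 4.1.4 of [1], including the normalization $1/(32\pi\sin h)$ required there by the field equation.

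## 4 Solving the Toda quantum dynamics

### 4.1 Locality

Let $\mathcal H=\sum_i\mu_i\mathcal V_{\alpha_i}$. For a region $\Omega$ of the cylinder that is bounded above in time, define the time-ordered exponential
$$U(\Omega)=T\exp\Big(-\frac i2\int_\Omega du\,dv\,\mathcal H\Big).$$
Dyson's expansion reads
$$U(\Omega)^{-1}A\,U(\Omega)=\sum_n\Big(\frac i2\Big)^n\int_{x_k\in\Omega,\ \tau_1>\dots>\tau_n}[\mathcal H(x_n),\dots[\mathcal H(x_1),A]\dots]. \tag{4.1}$$
By (2.5), commuting $\mathcal V_{a_k}(x_k)$ with $\mathcal N(x_0,\dots,x_{k-1})$ gives
$$2i\sin\Big(h\sum_{j<k}(a_j,a_k)E(x_j,x_k)\Big)\,\mathcal N(x_0,\dots,x_k).$$
Thus (3.6) is precisely (4.1) with $A=\mathcal V_\lambda(x)$ and $\Omega=\{\tau'<\tau\}$.

Suppose that $\Omega_1$ and $\Omega_2$ are disjoint and that no point of $\Omega_1$ lies in the past of a point of $\Omega_2$. Then
$$U(\Omega_1\cup\Omega_2)=U(\Omega_1)U(\Omega_2), \tag{4.2}$$
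because the factors that must be reordered are spacelike separated and commute.

Now let $\Omega$ contain $I^-(x)$ and be disjoint from $I^+(x)$. Apply (4.2) with $\Omega_2=I^-(x)$ and $\Omega_1=\Omega\setminus I^-(x)$. Up to a set of measure zero, $\Omega_1$ is spacelike to $x$, so $U(\Omega_1)$ commutes with $\mathcal V_\lambda(x)$. The conjugate of $\mathcal V_\lambda(x)$ by $U(\Omega)$ is therefore the same for all such regions:
$$W_\lambda(x)=U(\Omega)^{-1}\mathcal V_\lambda(x)U(\Omega)\qquad\text{if } I^-(x)\subset\Omega,\quad\Omega\cap I^+(x)=\emptyset . \tag{4.3}$$
If $x$ and $x'$ are spacelike separated, the region $\Omega=I^-(x)\cup I^-(x')$ serves for both points. The free exponentials commute there, and so
$$[W_\lambda(x),W_\nu(x')]=0 \tag{4.4}$$
for all weights $\lambda$ and $\nu$.

### 4.2 The field equations

Define the Toda field by $(\xi,\Phi)=\frac d{dt}W_{t\xi}\big|_{t=0}$. It is local by (4.4).

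In (3.6) with $\lambda=t\xi$, the sine with $k=1$ vanishes at $t=0$, so the derivative must act on it. At $t=0$ the remaining factors form the series for $W_{\alpha_{i_1}}(x_1)$. Hence
$$\Phi(x)=\phi(x)-h\sum_i\mu_i\alpha_i\int_{\tau_1<\tau}du_1dv_1\,E(x,x_1)\,W_{\alpha_i}(x_1). \tag{4.5}$$
Since $E$ counts lifts, the integral equals $\int_{-\infty}^udu_1\int_{-\infty}^vdv_1\,W_{\alpha_i}$. Therefore
$$\partial_u\partial_v\Phi=-h\sum_i\mu_i\,\alpha_i\,W_{\alpha_i}. \tag{4.6}$$
These are the Euler–Lagrange equations of (2.1).

### 4.3 Equal-time commutation relations

Smear the fields in $\sigma$ with a trigonometric polynomial $f$, and let $U_\tau=U(\{\tau'<\tau\})$. Differentiating (4.3) with respect to the weight gives $\Phi(f)=U_\tau^{-1}\phi(f)U_\tau$.

The smeared kernel $k=\int d\sigma f(\sigma)E(x,x_1)$ is smooth in $\tau$ and vanishes at $\tau=\tau_1$. The time derivative of (4.5) therefore has no boundary term, and amounts to replacing $\phi(f)$ by $\partial_\tau\phi(f)$ and $k$ by $\partial_\tau k$. On the other hand,
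$$[\mathcal V_a(x_1),\partial_\tau\phi(f)]=2ih\,a\,\partial_\tau k\;\mathcal V_a(x_1).$$
Comparison with (4.1) shows that $\partial_\tau\Phi(f)=U_\tau^{-1}\partial_\tau\phi(f)U_\tau$.

Thus $\Phi$ and $\Pi=\partial_\tau\Phi/4h$ are conjugate to their free counterparts by the same operator. At equal times,
$$[\Phi,\Phi]=[\Pi,\Pi]=0,\qquad[(\xi,\Pi(\sigma)),(\eta,\Phi(\sigma'))]=-i(\xi,\eta)\,\delta(\sigma-\sigma'). \tag{4.7}$$

## 5 The case of two families of screening charges

Let $h>0$ and $\hat h=\pi^2/h$ both be generic, and put $\hat\alpha_i=(\pi/h)\alpha_i^\vee$. Then
$$\kappa(\hat\alpha_i,\hat\alpha_j)=-\frac{\hat h}\pi(\alpha_i^\vee,\alpha_j^\vee),\qquad\kappa(\alpha_i,\hat\alpha_j)=-a_{ji}. \tag{5.1}$$
After rescaling $\vartheta$ by $\pi/h$, the $V_{\hat\alpha_i}$ are the screening currents of the Langlands dual algebra at coupling $\hat h$.

Write (3.10) as $W_\lambda=\mathcal V_\lambda Y_\lambda$. Let $\mathcal V_\lambda\hat Y_\lambda$ be the corresponding series of the dual theory, with its own constants $\hat\mu_i$. We define
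$$\underline W_\lambda=\mathcal V_\lambda\,Y_\lambda\,\hat Y_\lambda . \tag{5.2}$$
We show that **each order of a product $\underline W_\lambda(x)\underline W_\nu(x')$ at spacelike separation is meromorphic in the weights, and the two factors commute.**

### 5.1 Locality as an algebraic identity

Choose lifts with $u-2\pi<u'<u$. As in [1], split a period into $I_1=(u-2\pi,u')$ and $I_2=(u',u)$, and set $Q_i^s=\int_{I_s}V_i$. Then
$$Q_i(u)=Q_i^1+Q_i^2,\qquad Q_i(u')=Q_i^1+Q_i^2\,z_{\alpha_i}q^{(\alpha_i,\alpha_i)}.$$
The right movers are split in the same way. By (2.4), charges on different intervals commute up to powers of $q$, with one another and with $V_\lambda(u)$ and $V_\nu(u')$. We call these, together with the shifts of the zero modes, the exchange relations.

We first show that (4.4) is a formal consequence of the exchange relations and of the Serre relations on each interval. Work in the initial domain. Decomposing a monomial $Q_a^s$ into ordered integrals applies the quantum symmetrizer to the word $a$. By (F1), the Serre relations hold, and the integrands of the basis monomials are linearly independent.

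Use the relations to expand the commutator in the basis monomials $V_\lambda V_\nu Q_a^1Q_b^2$ and their right-moving analogues. The oscillator matrix elements multiply the integrand by arbitrary polynomials in the sums $\sum_k\alpha_{i_k}e^{\pm imu_k}$ and $\sum_k\alpha_{i_k}e^{\pm imv_k}$. These sums separate configurations, because the roots are linearly independent. By the Stone–Weierstrass theorem, (4.4) forces the integrand to vanish. Hence all coefficients of the expansion vanish.

These coefficients are meromorphic in $h$, $P$ and the weights, so they vanish for all generic $h$. The same argument applies to the dual theory.

### 5.2 The mixed monomials

At finite $h$ we integrate each charge along an arc in the complex $u$ plane with the same endpoints. The arcs are nested, with operators further to the left having smaller imaginary part. They meet only at their endpoints, and at distinct angles.

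Take $-{\rm Re}(\lambda,\alpha_i)$ and $-{\rm Re}(\nu,\alpha_i)$ large. Since $\kappa<0$ and $\hat\alpha_i$ is a positive multiple of $\alpha_i$, all integrands then vanish to high order at the endpoints, and the integrals converge absolutely. In a product, the arcs of the first factor may be taken below the real axis and those of the second above it. By Cauchy's theorem they can then be pinned at the other insertion point, which gives the splitting of section 5.1.

To continue in the weights, order the distances of the variables from a given endpoint and use their successive ratios as coordinates. Each difference of variables becomes a monomial times a nonvanishing analytic function. Integration by parts then gives the meromorphic continuation in $\lambda$ and $\nu$.

The exchange relations clearly hold on these contours. So do the Serre relations, even in the presence of charges of the other family. To see this, regard the coupling within a block of adjacent arcs as an independent complex parameter. The integral is holomorphic in it. When it is small, the arcs of the block can be merged and (F1) applies.

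Finally, we have
$$Q_i^s\,\hat Q_j^{s'}=(-1)^{a_{ji}}\,\hat Q_j^{s'}Q_i^s. \tag{5.3}$$
For $s\ne s'$ this follows from (2.4) and (5.1). For $s=s'$, the contraction $(2i\sin\frac{y-y'}2)^{-a_{ji}}$ is single valued and has parity $(-1)^{a_{ji}}$. It is regular unless $i=j$, so for $i\neq j$ the arcs may be interchanged. For $i=j$ it has a double pole. Because $\hat\alpha_i$ is parallel to $\alpha_i$, the residue is a multiple of $\partial V_{\alpha_i+\hat\alpha_i}$. This integrates to zero, since the integrand vanishes at the endpoints.

### 5.3 Locality of the generalized exponentials

By (5.1), the $z_{\alpha_i}$ commute with all hatted charges, and the $z_{\hat\alpha_i}$ commute with all unhatted ones. Each monomial of $Y_\lambda$ or $\hat Y_\lambda$ has equal left-moving and right-moving weights, so the signs (5.3) cancel between the two chiralities. Hatted and unhatted expressions of this type therefore commute.

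Define $Y_\lambda^\nu$ by $Y_\lambda(x)\mathcal V_\nu(x')=\mathcal V_\nu(x')Y_\lambda^\nu$, and $Y_\nu^\lambda$ by interchanging the two fields. These are again of the same type. Hence
$$\underline W_\lambda(x)\,\underline W_\nu(x')=\mathcal V_\lambda(x)\mathcal V_\nu(x')\,\big(Y_\lambda^\nu Y_\nu\big)\big(\hat Y_\lambda^\nu\hat Y_\nu\big).$$
Sections 5.1 and 5.2 allow us to replace $Y_\lambda^\nu Y_\nu$ by $Y_\nu^\lambda Y_\lambda$, and likewise for the hatted factor. This gives $\underline W_\nu(x')\underline W_\lambda(x)$, as claimed. The identity extends meromorphically in the weights.

## 6 Toda exponentials as quantum tau functions

In this section we return to a single family of screening charges and work in the initial domain.

### 6.1 Leading-order fusion

Let $x'\to x$ at spacelike separation, and use (4.3) with $\Omega=I^-(x)\cup I^-(x')$. After removal of the contraction between the two insertions, the integrands converge almost everywhere. By section 2.3 they are bounded in $L^2$ with respect to an exponentially damped, hence finite, measure. Vitali's theorem gives
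$$\lim_{x'\to x}|(u'-u)(v'-v)|^{-\kappa(\lambda,\nu)}\,W_\lambda(x')W_\nu(x)=W_{\lambda+\nu}(x). \tag{6.1}$$

### 6.2 The quantum Hirota equation

Ref. [1] observes that ordinary antisymmetrization fails to remove the leading term from the product of two exponentials. A single power of $q$ repairs this.

Let $x_{jk}=(u+j\delta,\ v+k\bar\delta)$, with $j,k\in\{0,1\}$ and small $\delta,\bar\delta>0$, be the corners of a null rectangle $D$. Define
$$\Delta_\lambda=q^{(\lambda,\lambda)}\,W_\lambda(x_{11})W_\lambda(x_{00})-W_\lambda(x_{10})W_\lambda(x_{01}). \tag{6.2}$$
For free fields this combination vanishes identically. Indeed, $E(x_{11},x_{00})=1$ and $E(x_{10},x_{01})=0$, and the two pairs of points have the same $\mathcal N$.

Put $\Omega=I^-(x_{10})\cup I^-(x_{01})$. This region satisfies the conditions of (4.3) for $x_{00}$, $x_{10}$ and $x_{01}$. Moreover $I^-(x_{11})=D\cup\Omega$ up to boundaries, and $U(D\cup\Omega)=U(D)U(\Omega)$ by (4.2). We obtain the exact relation
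$$\Delta_\lambda=q^{(\lambda,\lambda)}\,U(\Omega)^{-1}\Big[U(D)^{-1}\mathcal V_\lambda(x_{11})U(D)-\mathcal V_\lambda(x_{11})\Big]\mathcal V_\lambda(x_{00})\,U(\Omega). \tag{6.3}$$

Expand the bracket using (4.1), and set $s_i=-(\lambda,\alpha_i)$. By (2.5), the terms with one point $y\in D$ contribute
$$\sum_i\mu_i\sin(hs_i)\,q^{s_i}\;U(\Omega)^{-1}\int_Ddu_y\,dv_y\;\mathcal N(x_{11},y,x_{00})\;U(\Omega),$$
where $y$ carries the charge $\alpha_i$. Rescale $D$ to the unit square. This extracts the factor $(\delta\bar\delta)^{\gamma_i}$, with
$$\gamma_i=1+\frac h\pi\big(2s_i-(\lambda,\lambda)\big).$$
As $\delta,\bar\delta\to0$, the argument of section 6.1 applies to what remains. The three charges merge into $\mathcal V_{2\lambda+\alpha_i}(x_{00})$, and $\Omega$ shrinks to $I^-(x_{00})$. Each chirality leaves the integral $\int_0^1[t(1-t)]^{hs_i/\pi}dt$.

Terms with $n\ge2$ points in $D$ are $O((\delta\bar\delta)^{n-c|h|})$ by the same rescaling, with $c$ depending only on the order and the weights. For small $h$ they are $o((\delta\bar\delta)^{\gamma_i})$. With $B$ the Euler beta function, we conclude that
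$$\boxed{\;\Delta_\lambda=\sum_{i:\ s_i\ne0}(\delta\bar\delta)^{\gamma_i}\Big[\mu_i\sin(hs_i)\,q^{s_i}\,B\Big(1+\frac{hs_i}\pi,1+\frac{hs_i}\pi\Big)^2\,W_{2\lambda+\alpha_i}(x_{00})+o(1)\Big]\;} \tag{6.4}$$

Let $\mathfrak g$ be finite-dimensional and let $-\lambda$ be the $i$-th fundamental weight $\Lambda_i$. Then only one term occurs in (6.4), and $(\delta\bar\delta)^{-\gamma_i}\Delta_\lambda$ has a limit. Since $2\Lambda_i-\alpha_i=-\sum_{j\ne i}a_{ji}\Lambda_j$, Eq. (6.1) identifies this limit with a multiple of the renormalized product $\prod_{j\ne i}(W_{-\Lambda_j})^{-a_{ji}}$. The equations thus close on the fundamental tau functions. All the series involved terminate, so these equations are exact in the $\mu_i$ for small $|h|$.

For the Liouville exponential with $J=\frac12$ the result is
$$\lim_{\delta,\bar\delta\to0}(\delta\bar\delta)^{-1-3h/2\pi}\,\Delta_{-\alpha/2}=\mu\,q\sin h\;B\Big(1+\frac h\pi,1+\frac h\pi\Big)^2 .$$
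The exponent agrees with the operator product quoted in section 7.4 of [1]. For $h\to0$ at fixed $h\mu$ we recover the classical equation $W\partial_u\partial_vW-\partial_uW\partial_vW=h\mu$. As anticipated in [1], the quantum equation involves a renormalized derivative rather than a $q$-difference.

## 7 Convergence at imaginary coupling

Let $\mathfrak g$ be finite-dimensional, with positive definite form on the real span of the roots. Take $h<0$, so that $\kappa>0$; this corresponds to imaginary coupling. Let the weights $\lambda_1,\dots,\lambda_M$ be real and let ${\rm Re}(\alpha_i,P)>0$. Assume that
$$2s:=\max\big\{\kappa(a,a):\ a=\alpha_1,\dots,\alpha_r,\lambda_1,\dots,\lambda_M\big\}<1 . \tag{7.1}$$
We show that **every matrix element of $W_{\lambda_1}(x_1)\cdots W_{\lambda_M}(x_M)$ converges absolutely for all complex $\mu_i$.** In particular, (4.4) holds for the summed series. The method is the Onsager inequality, as used in [20]. Related Lorentzian results are [21] for the sine-Gordon model and [22] for timelike Liouville theory at integer screening number.

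Write each factor as $U_\tau^{-1}\mathcal V_\lambda U_\tau$. All phases have modulus one, and the oscillator matrix elements grow at most polynomially in the order $n$. The time orderings in the $2M$ exponentials give a factor $(2M)^n/n!$. The cylinder covers the torus of $(u,v)$ modulo $2\pi$, and the sum over sheets is geometric. The term of order $n$ is therefore bounded by $C^nZ_n\bar Z_n/n!$, where
$$Z_n=\max\int_{[0,2\pi]^n}F\,d^nu,\qquad F=\prod_{j<k}|\zeta_j-\zeta_k|^{\kappa(a_j,a_k)},\qquad\zeta_j=e^{iu_j}.$$
The product includes the $M$ insertion points, the maximum is over the choices of simple roots, and $\bar Z_n$ is the right-moving analogue. Here and below, $C$ denotes constants independent of $n\ge1$.

Let $r_j=\frac12\min_{k\ne j}|\zeta_j-\zeta_k|$, so that $r_j\le1$ and $\sum_jr_j\le\pi$. Spread the charge $a_j$ uniformly on the circle of radius $r_j$ about $\zeta_j$ in the plane. Spread the charge $-b$, where $b=\sum_ja_j$, uniformly on the unit circle. The resulting distribution is neutral, so its logarithmic energy is nonnegative. By Newton's theorem this says
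$$0\le-2\sum_{j<k}(a_j,a_k)\log|\zeta_j-\zeta_k|-\sum_j(a_j,a_j)\log r_j+2\sum_j(a_j,b)\,\eta_j .$$
Here $\eta_j\in[0,r_j]$ is the mean of $\log\max(1,|\zeta|)$ over the $j$-th circle. The last sum is $O(n)$, and hence $F\le C^n\prod_jr_j^{-s}$.

Fix the order of the points around the circle. There are at most $n!\,(n+1)^M$ such orders. If $\ell_{j-1}$ and $\ell_j$ are the gaps adjacent to the $j$-th point, then $r_j^{-s}\le C(\ell_{j-1}^{-s}+\ell_j^{-s})$. Expanding the product gives $2^{n+M}$ terms. In each term every gap has exponent $0$, $-s$ or $-2s$, all greater than $-1$, and the exponents sum to $-s(n+M)$.

Dirichlet's integral, applied on each of the $M$ arcs between insertion points, bounds each term by $C^n/\Gamma((1-s)(n+M))$. Therefore $Z_n\le C^nn^{sn}$, and the same bound holds for $\bar Z_n$. The term of order $n$ is at most $C^nn^{(2s-1)n}$. By (7.1) this is summable for every $C$, which proves the claim.

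## 8 Conclusions/Outlook

The local exponentials of [1,2] are the rank one case of a formula valid for every symmetrizable Kac–Moody algebra. Its locality follows from the summation over windings (3.5), which does not depend on the root system. The quantum group enters in the reduction to screening charges, where it produces the three Shapovalov matrices of (3.10). The same causal structure yields the Hirota equation.

Several questions are not settled here. For real coupling and generic weights we have not summed the series, nor shown that the fields act on a Hilbert space. In rank one, the constructions of [4,5] go further in this respect. We have proved fusion only to the orders displayed in (6.1) and (6.4), and we have not addressed Weyl reflections of the momentum. For the generalized exponentials (5.2) we make no claim at $\lambda=0$, where poles of the mixed integrals may compete with zeros of the coefficients.
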